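# A short proof of the maximum principle for mean field equations with monotone coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hocquet and Vogler stated a Pontryagin maximum principle and an existence theorem for the deterministic control of McKean–Vlasov equations with one-sided Lipschitz drift. We prove the maximum principle without a variational equation, by pairing the adjoint process with the difference of two trajectories. We prove existence without tightness or a change of probability space. As printed, both statements have elementary counterexamples, and we prove them with the corrections that these require. The maximum principle needs a multiplier when the integral bound on the controls is active. Existence is proved for a closed control set and an uncontrolled diffusion.

*Mathematics Subject Classification (2020):* 93E20, 49K45, 60H10.

*Keywords:* optimal control, McKean–Vlasov equations, monotone drift, maximum principle.

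## 1 Introduction

### Motivations

In a large, fully connected network of FitzHugh–Nagumo neurons with external noise, a typical neuron obeys

$$
\begin{aligned}
dv_t&=\big(v_t-\tfrac13v_t^3-w_t+\alpha_t-\bar J(v_t-V_{rev})\,\mathbb E y_t\big)dt+\sigma_{ext}\,dW_t,\\
dw_t&=c_1(v_t+c_2-c_3w_t)\,dt,\\
dy_t&=\big(a_rS(v_t)(1-y_t)-a_dy_t\big)dt,
\end{aligned}
$$

where $S$ is a sigmoid and the deterministic current $\alpha$ is the control. The drift is not Lipschitz. It satisfies a one-sided Lipschitz bound on the invariant convex set $\{0\le y\le1\}$, and its sensitivity to the law grows with the state. Hocquet and Vogler [HV] introduced a class of control problems with these features. All references to [HV] below are to the version of July 2020.

### Mean-field control and the maximum principle

The proof of the maximum principle in [HV] follows Carmona and Delarue [CD]. It first solves a linearized McKean–Vlasov equation, by a fixed point on joint laws in an auxiliary transport metric. It then bounds the moments of that solution and shows that the difference quotients of the state converge to it. Finally it differentiates the cost and eliminates the linearized process by duality. The later results for monotone coefficients by He, Li and Li [HLL] and by Spille and Stannat [SS] also pass through the derivative of the state.

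An older device is to express the increment of the cost exactly through the Hamiltonian. It goes back to Rozonoer [R] for ordinary differential equations; see [PS] for recent developments. It is also the usual proof of the *sufficient* maximum principle [CD, Chap. 6]. The closest work to ours is Lemma 2.3 of Kerimkulov, Šiška and Szpruch [KSS]. They estimate the remainder in this formula for equations without mean-field terms, using bounded first and second derivatives and a bounded adjoint process.

We do not claim the increment formula. Our observation is that, under the hypotheses of [HV], its remainder is negligible for two elementary reasons:

- Monotonicity makes the state a Lipschitz function of the control in $L^r$, by the same computation as in $L^2$.
- The definition of differentiability and Hölder's inequality then make the Taylor remainders of the coefficients $o(\epsilon)$ in $L^2$, so a square integrable adjoint process suffices.

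The linearized equation and every step concerning it disappear. We need neither derivatives with respect to the control nor continuity of any derivative.

For existence, [HV] uses tightness, Skorokhod's representation and the identification of a limiting martingale. We show instead that weak convergence of the controls gives strong convergence of the states. This is the stochastic form of a classical fact on control-affine systems [So, §2.8].

Neither theorem of [HV] holds literally as printed. Remark 2.1 lists the changes, and Section 5 gives the counterexamples. No result of [HV] is used in our proofs.

### Organization of the paper

Section 2 contains the hypotheses and statements. Section 3 treats the state equation and existence. Section 4 proves the maximum principle and does not depend on Section 3.2. Section 5 contains the examples.

## 2 Preliminaries

### 2.1 Notation and settings

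Let $T>0$, and let $W$ be an $m$-dimensional Wiener process on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. A tilde denotes a copy on a second copy $\tilde\Omega$ of this space, and $\dagger$ denotes transposition. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. The space $\mathcal H^p$ consists of the progressive processes in $L^p(dt\otimes\mathbb P)$, and $\mathcal S^p$ of the continuous adapted processes whose supremum is in $L^p$.

We write $\mathcal P_2$ for the probability measures on $\mathbb R^d$ with $\mathcal M_2(\mu)^2=\int|x|^2d\mu<\infty$. The Wasserstein distance satisfies $W_2(\mathcal L(\xi),\mathcal L(\xi'))\le\|\xi-\xi'\|_2$. Constants $C$ may change from line to line.

We use *Vitali's theorem* in the following form. On a finite measure space, a sequence that tends to $0$ in measure and is bounded in $L^{p'}$ tends to $0$ in $L^p$ for $p<p'$.

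### 2.2 Controlled dynamics and cost functional

Fix $r\ge6$, $K>0$, an $\mathcal F_0$-measurable $X_0\in L^r$, and a convex set $A\subset\mathbb R^k$ containing $0$. (The hypotheses of [HV] also evaluate the coefficients at the control value $0$.) Set

$$
N(\alpha)=\int_0^T|\alpha_t|^rdt,\qquad \mathbb A=\{\alpha\in L^r(0,T;A):N(\alpha)\le K\}.
$$

The coefficients $b,\sigma,f$ are continuous on $[0,T]\times\mathbb R^d\times\mathcal P_2\times A$, with values in $\mathbb R^d$, $\mathbb R^{d\times m}$ and $\mathbb R$. The function $g$ is continuous on $\mathbb R^d\times\mathcal P_2$, and

$$
|f|\le C(1+|x|+\mathcal M_2(\mu)+|a|)^2,\qquad |g|\le C(1+|x|+\mathcal M_2(\mu))^2 .
$$

For a random variable $\xi$ we abbreviate $\varphi_t(\xi,a)=\varphi(t,\xi,\mathcal L(\xi),a)$ and $g(\xi)=g(\xi,\mathcal L(\xi))$. The state $X^\alpha$ starts at $X_0$ and solves

$$
dX_t=b_t(X_t,\alpha_t)\,dt+\sigma_t(X_t,\alpha_t)\,dW_t. \tag{2.1}
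$$

The problem is to minimize over $\mathbb A$ the cost

$$
J(\alpha)=\mathbb E\int_0^Tf_t(X^\alpha_t,\alpha_t)\,dt+\mathbb E\,g(X^\alpha_T).
$$

### 2.3 Level set constraint

Let $\pi\in C^2(\mathbb R^d)$ be convex and put $\mathcal C=\{\pi\le0\}$. We suppose that $0\in\mathcal C$ and that $X_0\in\mathcal C$ almost surely. The measures in $\mathcal P_2$ carried by the closed set $\mathcal C$ form a complete metric space $\mathcal P_2^{\mathcal C}$.

**Assumption 2.1 (constrained dynamics).** For $x\notin\mathcal C$ and all $t,\mu,a$,

$$
\pi_x\cdot b\le0,\qquad \sigma^\dagger\pi_x=0,\qquad \operatorname{tr}(\pi_{xx}\sigma\sigma^\dagger)=0 .
$$

### 2.4 Regularity assumptions and main results

**Assumption 2.2 (regularity).** There are $L>0$ and an integer $q\ge1$ with $4q\le r$ such that the following hold for $x,x'\in\mathbb R^d$, $a,a'\in A$, $\mu,\mu'\in\mathcal P_2^{\mathcal C}$ and all $t$, which we omit from the notation.

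(L1) The diffusion coefficient satisfies

$$
\begin{aligned}
|\sigma(x,\mu,a)|^2&\le L(1+|x|^2+|a|^2),\\
|\sigma(x,\mu,a)-\sigma(x',\mu,a')|^2&\le L(|x-x'|^2+|a-a'|^2),\\
|\sigma(x,\mu,a)-\sigma(x,\mu',a)|^2&\le L(1+|x|^2)W_2(\mu,\mu')^2 .
\end{aligned}
$$

(L2) With $\ell=(1+|x|+|x'|+|a|+|a'|)^{q-1}+\mathcal M_2(\mu)^2$,

$$
\begin{aligned}
|b(x,\mu,a)-b(x',\mu,a')|&\le L\ell\,(|x-x'|+|a-a'|),\\
|b(x,\mu,a)-b(x,\mu',a)|^2&\le L(1+|x|^2)W_2(\mu,\mu')^2 .
\end{aligned}
$$

(L3) If $x,x'\in\mathcal C$, then

$$
\begin{aligned}
\langle x,b(x,\mu,a)\rangle&\le L(1+|x|^2+|a|^2),\\
\langle x-x',b(x,\mu,a)-b(x',\mu,a')\rangle&\le L(|x-x'|^2+|a-a'|^2).
\end{aligned}
$$

**Assumption 2.3 (weak continuity).** The function $f$ is convex in $a$. For all continuous paths $x_\cdot$ in $\mathbb R^d$ and $\mu_\cdot$ in $\mathcal P_2^{\mathcal C}$, the map $\alpha\mapsto(b,\sigma)(\cdot,x_\cdot,\mu_\cdot,\alpha_\cdot)$ is sequentially continuous on $\mathbb A$ for the weak topologies of $L^2(0,T)$.

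**Theorem 2.1 (existence).** *Under Assumptions 2.1–2.3, $J$ is bounded on $\mathbb A$. If $A$ is closed and $\sigma$ does not depend on the control, then $J$ attains its minimum.*

**Assumption 2.4 (differentiability).** For $\varphi\in\{b,\sigma,f,g\}$ and fixed $(t,a)$, the lift $(x,\tilde\xi)\mapsto\varphi(t,x,\mathcal L(\tilde\xi),a)$ is Fréchet differentiable on $\mathbb R^d\times L^2(\tilde\Omega;\mathbb R^d)$. Its differential is written

$$
(z,\tilde\zeta)\mapsto\varphi_x\cdot z+\tilde{\mathbb E}\big[\varphi_\mu(\tilde\xi)\cdot\tilde\zeta\big],
$$

where, as usual, jointly measurable versions of the derivatives are taken. For $x\in\mathcal C$, $\mu\in\mathcal P_2^{\mathcal C}$ and all $t,a,y,z$:

(A1) $\langle b_xz,z\rangle\le L|z|^2$, $\ |b_x|\le L(1+|x|^{q-1})$ and $|b_\mu(y)|\le L(1+|x|)$.

(A2) $|\sigma_x|\le L$ and $|\sigma_\mu(y)|\le L(1+|x|)$.

(A3) $|f_x|+\|f_\mu\|_{L^2(\mu)}\le L(1+|x|+\mathcal M_2(\mu)+|a|)$, and likewise for $g$ without the term $|a|$.

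The Hamiltonian is

$$
H(t,x,\mu,p,z,a)=\langle b(t,x,\mu,a),p\rangle+\langle\sigma(t,x,\mu,a),z\rangle+f(t,x,\mu,a).
$$

Given $\alpha\in\mathbb A$, put $X=X^\alpha$ and $\mu_t=\mathcal L(X_t)$. The adjoint equation is

$$
\begin{aligned}
dP_t&=-\Gamma_t\,dt+Q_t\,dW_t,\qquad P_T=g_x(X_T,\mu_T)+\tilde{\mathbb E}\,g_\mu(\tilde X_T,\mu_T)(X_T),\\
\Gamma_t&=H_x(t,X_t,\mu_t,P_t,Q_t,\alpha_t)+\tilde{\mathbb E}\,H_\mu(t,\tilde X_t,\mu_t,\tilde P_t,\tilde Q_t,\alpha_t)(X_t).
\end{aligned}\tag{2.2}
$$

**Theorem 2.2 (maximum principle).** *Suppose that Assumptions 2.1–2.4 hold and that $\bar\alpha$ minimizes $J$ over $\mathbb A$. Let $X=X^{\bar\alpha}$, let $(P,Q)\in\mathcal H^2\times\mathcal H^2$ be the solution of (2.2), and set*

$$
h(t,a)=\mathbb E\,H(t,X_t,\mu_t,P_t,Q_t,a).
$$

*There is $\lambda\ge0$ with $\lambda\,(K-N(\bar\alpha))=0$ such that, for almost every $t$,*

$$
h(t,\bar\alpha_t)+\lambda|\bar\alpha_t|^r\le h(t,a)+\lambda|a|^r\qquad\text{for all }a\in A. \tag{2.3}
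$$

*If the integral bound is inactive ($N(\bar\alpha)<K$) or redundant ($T\sup_A|a|^r\le K$), one can take $\lambda=0$. Then, for almost every $t$,*

$$
h(t,\bar\alpha_t)\le h(t,a)\qquad\text{for all }a\in A. \tag{2.4}
$$

In Theorem 2.2 the diffusion may be controlled, and $A$ need not be closed or bounded.

**Remark 2.1 (comparison with [HV]).**

1. Assumptions 2.1–2.4 follow from those of [HV], where the lifts are continuously differentiable and differentiability in $a$ is also required.
2. Theorem 2.2 of [HV] asserts (2.4) even when the integral bound is active. This fails by Example 5.1.
3. Theorem 2.1 of [HV] omits the two conditions in our Theorem 2.1. Neither can be dropped, by Examples 5.1 and 5.2.
4. The displays of the adjoint equation in [HV] contain misprints, notably in the position of the tildes. Equation (2.2) is the one solved in the proof of their Lemma 4.2, and agrees with [CD].

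## 3 Well-posedness of the optimal control problem

Assumptions 2.1–2.3 are in force. We record two consequences of Assumption 2.2. Comparison with $b(t,0,\delta_0,0)$ gives, for $\mu\in\mathcal P_2^{\mathcal C}$ with $\mathcal M_2(\mu)\le R$,

$$
|b(t,x,\mu,a)|+|\sigma(t,x,\mu,a)|\le C_R(1+|x|+|a|)^q. \tag{3.1}
$$

Next, let $\delta b$ and $\delta\sigma$ be the values at $(t,x,\mu,a)$ minus those at $(t,x',\mu',a')$, where $x,x'\in\mathcal C$ and $\mu,\mu'\in\mathcal P_2^{\mathcal C}$. Passing through the point $(t,x,\mu',a)$ gives

$$
\max\big\{\langle x-x',\delta b\rangle,|\delta\sigma|^2\big\}\le C\big(|x-x'|^2+|a-a'|^2+(1+|x|^2)W_2(\mu,\mu')^2\big). \tag{3.2}
$$

### 3.1 The state equation

All our estimates on the state come from one standard inequality.

**Lemma 3.1.** *Let $p\ge2$ and $dY=u\,dt+v\,dW$. Suppose that $\max\{\langle Y,u\rangle,|v|^2\}\le c(|Y|^2+\eta^2)$ for a progressive process $\eta\ge0$. Then*

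$$
\mathbb E|Y_t|^p\le C(c,p,T)\Big(\mathbb E|Y_0|^p+\mathbb E\int_0^t\eta_s^p\,ds\Big).
$$

*Proof.* We may assume that the right side is finite. By Itô's formula and Young's inequality, the drift of $|Y|^p$ is at most

$$
p|Y|^{p-2}\big(\langle Y,u\rangle+\tfrac{p-1}2|v|^2\big)\le C(|Y|^p+\eta^p).
$$

Stop when $|Y|\ge n$, take expectations and apply Gronwall's lemma. Then let $n\to\infty$ by Fatou's lemma. ∎

The next proof uses the invariance argument of [BFT] and the fixed point on flows of laws of [Sz], as does [HV]. We run it in $L^r$.

**Theorem 3.1.** *For $\alpha\in\mathbb A$, equation (2.1) has a unique solution in $\mathcal S^2$. It takes values in $\mathcal C$, lies in $\mathcal S^4$, and is adapted to the augmented filtration $(\mathcal G_t)$ of $X_0$ and $W$. Uniformly in $\alpha,\alpha'\in\mathbb A$,*

$$
\sup_t\|X^\alpha_t\|_r\le C,\qquad \sup_t\|X^\alpha_t-X^{\alpha'}_t\|_r\le C\|\alpha-\alpha'\|_{L^r}. \tag{3.3}
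$$

*Proof. Step 1: frozen law.* Replace $\mathcal L(X_t)$ by a continuous path $\mu_t$ in $\mathcal P_2^{\mathcal C}$. On each ball, the coefficients are bounded and Lipschitz in $x$, with constants in $L^2(0,T)$. Hence there is a unique strong solution $X$ up to explosion.

Let $\psi(u)=\max(u,0)^3$. By Itô's formula and Assumption 2.1,

$$
\psi(\pi(X_t))=\int_0^t\psi'(\pi(X_s))\,\pi_x(X_s)\cdot b(s,X_s,\mu_s,\alpha_s)\,ds\le0,
$$

so $X$ stays in $\mathcal C$. The same computation applies to any solution of (2.1) in $\mathcal S^2$.

Let $\tau_n$ be the first time at which $|X|\ge n$. By (L1), (L3) and Lemma 3.1 with $\eta=1+|\alpha|$, we have $\mathbb E|X_{t\wedge\tau_n}|^r\le C$, independently of $n,\mu,\alpha$. Thus $\mathbb P(\tau_n\le T)\le Cn^{-r}$, there is no explosion, and $\sup_t\|X_t\|_r\le C$. By (3.1) and $4q\le r$, both coefficients belong to $\mathcal H^4$ along $X$. The Burkholder–Davis–Gundy inequality gives $X\in\mathcal S^4$.

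*Step 2: stability and fixed point.* Let $X,X'$ correspond to $(\alpha,\mu)$ and $(\alpha',\mu')$. By (3.2), Lemma 3.1 applies to $X-X'$ with $\eta=|\alpha-\alpha'|+(1+|X|)W_2(\mu,\mu')$. Using the moment bound, we get

$$
W_2(\mathcal L(X_t),\mathcal L(X'_t))^r\le\|X_t-X'_t\|_r^r\le C\int_0^t\big(|\alpha_s-\alpha'_s|^r+W_2(\mu_s,\mu'_s)^r\big)ds .
$$

For $\alpha=\alpha'$, this shows that some iterate of $\mu\mapsto(\mathcal L(X_t))_t$ is a contraction of $C([0,T];\mathcal P_2^{\mathcal C})$. Existence and uniqueness follow. Applied to two solutions of (2.1), the same inequality and Gronwall's lemma give the second bound in (3.3). ∎

### 3.2 Proof of Theorem 2.1

The cost is bounded by (3.3). If $A$ is closed, then $\mathbb A$ is closed, convex and bounded in $L^2(0,T)$. So there is a minimizing sequence with $\alpha^n\rightharpoonup\alpha\in\mathbb A$. Let $X^n$ and $X$ be the corresponding states.

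*Step 1: convergence of the states.* Put

$$
V^n_t=\int_0^t\big(b_s(X_s,\alpha^n_s)-b_s(X_s,\alpha_s)\big)ds .
$$

Assumption 2.3, applied to each path of $X$, gives $V^n_t\to0$ almost surely. By (3.1), $\sup_{n,t}\|V^n_t\|_4<\infty$. Hence $\|V_t^n\|_2\to0$ for each $t$, and $V^n\to0$ in $\mathcal H^2$.

Since $\sigma$ is uncontrolled, $Y^n=X^n-X-V^n$ has drift and diffusion coefficients

$$
u^n_t=b_t(X^n_t,\alpha^n_t)-b_t(X_t,\alpha^n_t),\qquad v^n_t=\sigma_t(X^n_t,\alpha^n_t)-\sigma_t(X_t,\alpha^n_t).
$$

By (3.2) with $a=a'$, Lemma 3.1 applies to $Y^n$ with $p=2$ and

$$
\eta_t^2=|V^n_t|^2+|V^n_t||u^n_t|+(1+|X_t|^2)\|Y^n_t+V^n_t\|_2^2 .
$$

As $u^n$ is bounded in $\mathcal H^2$, we obtain $\|Y^n_t\|_2^2\le o(1)+C\int_0^t\|Y^n_s\|_2^2\,ds$, uniformly in $t$. By Gronwall's lemma, $\|X^n_t-X_t\|_2\to0$ for every $t$. Passing to a subsequence, we also have $X^n\to X$ almost everywhere for $dt\otimes\mathbb P$.

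*Step 2: lower semicontinuity.* Let $e^n_t=f_t(X^n_t,\alpha^n_t)-f_t(X_t,\alpha^n_t)$. Since $f$ is continuous and $\{a\in A:|a|\le R\}$ is compact, $e^n\mathbf 1_{\{|\alpha^n|\le R\}}\to0$ almost everywhere. The set $\{|\alpha^n|>R\}$ has measure at most $KR^{-r}$, so $e^n\to0$ in measure. Being bounded in $\mathcal H^3$, it tends to $0$ in $\mathcal H^1$. Vitali's theorem also gives $g(X^n_T)\to g(X_T)$ in $L^1$.

The functional $\gamma\mapsto\mathbb E\int_0^Tf_t(X_t,\gamma_t)dt$ is convex on $\mathbb A$, and continuous for the $L^2$ norm by Vitali's theorem. It is therefore weakly lower semicontinuous. Altogether $J(\alpha)\le\liminf_nJ(\alpha^n)$. ∎

## 4 The maximum principle: proof of Theorem 2.2

Assumptions 2.1–2.4 are in force.

### 4.1 The Hamiltonian and the adjoint equation

The adjoint variables have no sign, so convexity of $b$ and $\sigma$ would not make $H$ convex. The required property comes from weak continuity, by the classical test with oscillating controls.

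**Lemma 4.1.** *For $\mu\in\mathcal P_2^{\mathcal C}$, the coefficients $b$ and $\sigma$ are affine in $a$. Hence $H$ is convex in $a$.*

*Proof.* Fix $x,\mu$ and write $\varphi(t,a)=(b,\sigma)(t,x,\mu,a)$. Let $a,a'\in A$ and $\theta\in(0,1)$. Let $\chi_n(t)$ be $1$ if the fractional part of $nt$ is less than $\theta$, and $0$ otherwise, so that $\chi_n\rightharpoonup\theta$. For any sufficiently short interval $I$, the controls $\mathbf 1_I(\chi_na+(1-\chi_n)a')$ are admissible. Passing to the weak limit by Assumption 2.3 gives

$$
\theta\varphi(t,a)+(1-\theta)\varphi(t,a')=\varphi(t,\theta a+(1-\theta)a')
$$

for almost every $t\in I$. By continuity this holds for all $t$. ∎

The next lemma ensures that Theorem 2.2 is not vacuous. It combines variation of constants with the usual contraction argument for backward equations [PP].

**Lemma 4.2.** *Equation (2.2) has a unique solution in $\mathcal H^2\times\mathcal H^2$. It satisfies $P\in\mathcal S^2$ and $\Gamma\in\mathcal H^{4/3}$.*

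*Proof.* Write $\Gamma_t=B_t^\dagger P_t+F_t(P_t,Q_t)$ with $B_t=b_x(t,X_t,\mu_t,\alpha_t)$, and call the terminal value $\xi$. By (A1)–(A3) and (3.3), we have $B\in\mathcal H^4$, $\xi\in L^2$ and $F(0,0)\in\mathcal H^2$. Moreover $F_t:L^2\times L^2\to L^2$ is Lipschitz, uniformly in $t$. In particular $\Gamma\in\mathcal H^{4/3}$ for any solution.

Let $U$ solve $\dot U=BU$, $U_0=\mathrm{Id}$, path by path. By (A1), $U_sU_t^{-1}$ has operator norm at most $e^{LT}$ for $t\le s$. Given $\phi\in\mathcal H^2$, the equation

$$
dP=-(B^\dagger P+\phi)\,dt+Q\,dW,\qquad P_T=\xi, \tag{4.1}
$$

says that $M_t=U_t^\dagger P_t+\int_0^tU_s^\dagger\phi_s\,ds$ has a prescribed terminal value in $L^2$ and satisfies $dM=U^\dagger Q\,dW$. If $\phi$ is $(\mathcal G_t)$-progressive, martingale representation in $(\mathcal G_t)$ provides a solution.

For this solution, and for any solution with $Q\in\mathcal H^2$, $M$ is a martingale. Therefore

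$$
|P_t|\le e^{LT}\,\mathbb E\Big[|\xi|+\int_0^T|\phi_s|\,ds\,\Big|\,\mathcal F_t\Big],
$$

and $P\in\mathcal S^2$ by Doob's inequality. Take $c>0$ and $\theta=2L+1+c$. Itô's formula for $e^{\theta t}|P_t|^2$, with (A1) and localization, gives

$$
\mathbb E\int_0^Te^{\theta t}(|P_t|^2+|Q_t|^2)\,dt\le e^{\theta T}\|\xi\|_2^2+\frac1c\,\mathbb E\int_0^Te^{\theta t}|\phi_t|^2dt .
$$

Thus $Q\in\mathcal H^2$. Apply this estimate to differences, with $c$ large. It shows that solving (4.1) with $\phi=F(Y,Z)$ defines a contraction $(Y,Z)\mapsto(P,Q)$ on $(\mathcal G_t)$-progressive pairs. It also shows that any two solutions of (2.2) coincide. ∎

### 4.2 Maximum principle

*Proof of Theorem 2.2.* Fix $\beta\in\mathbb A$. For $\epsilon\in(0,1]$ put

$$
\alpha^\epsilon=\bar\alpha+\epsilon(\beta-\bar\alpha)\in\mathbb A,\qquad X^\epsilon=X^{\alpha^\epsilon},\qquad \Delta=X^\epsilon-X,\qquad \delta_t=|\Delta_t|+\|\Delta_t\|_2 .
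$$

By (3.3), $\sup_t\|\delta_t\|_4\le C\epsilon$. For $Y\in\{X,X^\epsilon\}$ and $\gamma\in L^r(0,T;A)$ let

$$
\mathbf H(Y,\gamma)=\mathbb E\int_0^TH(t,Y_t,\mathcal L(Y_t),P_t,Q_t,\gamma_t)\,dt .
$$

This is finite by (3.1) and the growth of $f$, and convex in $\gamma$ by Lemma 4.1.

*Step 1: the Taylor remainders are $o(\epsilon)$.* For $\varphi\in\{b,\sigma,f\}$ define

$$
\begin{aligned}
D^\varphi_t&=\varphi_x(t,X_t,\mu_t,\bar\alpha_t)\cdot\Delta_t+\tilde{\mathbb E}\big[\varphi_\mu(t,X_t,\mu_t,\bar\alpha_t)(\tilde X_t)\cdot\tilde\Delta_t\big],\\
R^\varphi_t&=\varphi_t(X^\epsilon_t,\bar\alpha_t)-\varphi_t(X_t,\bar\alpha_t)-D^\varphi_t .
\end{aligned}
$$

Define $D^g$ and $R^g$ in the same way at time $T$. Let $\kappa=\max(q-1,1)$ and

$$
w=(1+|X|+|X^\epsilon|+|\bar\alpha|+|\beta|)^\kappa .
$$

Then $w$ is bounded in $\mathcal H^{r/\kappa}$ uniformly in $\epsilon$, and $r/\kappa>4$ because $r\ge\max(4q,6)$.

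Since $\mathcal C$ is convex, (A1)–(A3) hold along the segment from $(X_t(\omega),\tilde X_t)$ to $(X^\epsilon_t(\omega),\tilde X^\epsilon_t)$. The mean value inequality gives, for $\gamma\in\{\bar\alpha,\beta\}$,

$$
|\varphi_t(X^\epsilon_t,\gamma_t)-\varphi_t(X_t,\gamma_t)|+|D^\varphi_t|\le Cw_t\delta_t. \tag{4.2}
$$

Hence $|R^\varphi|=\rho\,\delta$ with $0\le\rho\le Cw$, where we set $\rho=0$ on $\{\delta=0\}$.

For fixed $(t,\omega)$, the remainder $R^\varphi_t(\omega)$ is that of a fixed differentiable map at a fixed point, for an increment of norm $\delta_t(\omega)$. So $\rho\to0$ wherever $\delta\to0$. Every sequence $\epsilon_n\to0$ has a subsequence along which $\delta\to0$ almost everywhere. Thus $\rho\to0$ in measure, and in $\mathcal H^4$ by Vitali's theorem. By Hölder's inequality,

$$
\|R^\varphi\|_{\mathcal H^2}\le\|\rho\|_{\mathcal H^4}\|\delta\|_{\mathcal H^4}=o(\epsilon).
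$$

The same argument on $\Omega$, with the weight $1+|X_T|+|X^\epsilon_T|$, gives $\|R^g\|_2=o(\epsilon)$.

*Step 2: the increment of the cost.* Exchanging $\Omega$ and $\tilde\Omega$ in (2.2) by Fubini's theorem, we have

$$
\mathbb E\langle P_T,\Delta_T\rangle=\mathbb ED^g,\qquad 
\mathbb E\langle\Gamma_t,\Delta_t\rangle=\mathbb E\big[\langle P_t,D^b_t\rangle+\langle Q_t,D^\sigma_t\rangle+D^f_t\big]. \tag{4.3}
$$

Apply Itô's product rule to $\langle P,\Delta\rangle$. This process has an integrable supremum. Its drift is in $\mathcal H^1$, by (3.1) and because $\Gamma\in\mathcal H^{4/3}$ and $\Delta\in\mathcal S^4$. Its local martingale part is therefore a martingale. As $\Delta_0=0$,

$$
\begin{aligned}
\mathbb ED^g=\mathbb E\int_0^T\Big[&\langle P_t,b_t(X^\epsilon_t,\alpha^\epsilon_t)-b_t(X_t,\bar\alpha_t)\rangle\\
&+\langle Q_t,\sigma_t(X^\epsilon_t,\alpha^\epsilon_t)-\sigma_t(X_t,\bar\alpha_t)\rangle-\langle\Gamma_t,\Delta_t\rangle\Big]dt .
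\end{aligned}
$$

Add $\mathbb ER^g$ and the increment of the running cost to both sides, and then use (4.3):

$$
\begin{aligned}
J(\alpha^\epsilon)-J(\bar\alpha)
&=\mathbf H(X^\epsilon,\alpha^\epsilon)-\mathbf H(X,\bar\alpha)-\mathbb E\int_0^T\langle\Gamma_t,\Delta_t\rangle dt+\mathbb ER^g\\
&=\mathbf H(X^\epsilon,\alpha^\epsilon)-\mathbf H(X^\epsilon,\bar\alpha)
+\mathbb E\int_0^T\big[\langle P_t,R^b_t\rangle+\langle Q_t,R^\sigma_t\rangle+R^f_t\big]dt+\mathbb ER^g .
\end{aligned}
$$

The last two terms are $o(\epsilon)$ by Step 1 and the Cauchy–Schwarz inequality. Optimality and convexity now give

$$
0\le\epsilon\big(\mathbf H(X^\epsilon,\beta)-\mathbf H(X^\epsilon,\bar\alpha)\big)+o(\epsilon).
$$

By (4.2), $\mathbf H(X^\epsilon,\gamma)=\mathbf H(X,\gamma)+O(\epsilon)$ for $\gamma\in\{\bar\alpha,\beta\}$. Dividing by $\epsilon$ and letting $\epsilon\to0$, we obtain

$$
\Phi(\bar\alpha)\le\Phi(\beta)\quad\text{for all }\beta\in\mathbb A,\qquad\text{where }\ \Phi(\gamma)=\mathbf H(X,\gamma)=\int_0^Th(t,\gamma_t)\,dt. \tag{4.4}
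$$

*Step 3: the pointwise inequality.* For $s\ge0$ let

$$
V(s)=\inf\{\Phi(\gamma):\gamma\in L^r(0,T;A),\ N(\gamma)\le s\}.
$$

This function is convex and nonincreasing. It is finite because $0\in A$ and $\Phi$ is bounded on bounded subsets of $L^r$. By (4.4), $V(K)=\Phi(\bar\alpha)$. Let $-\lambda\le0$ be the right derivative of $V$ at $K$. For every $\gamma\in L^r(0,T;A)$,

$$
\Phi(\gamma)\ge V(N(\gamma))\ge\Phi(\bar\alpha)+\lambda\,(K-N(\gamma)).
$$

The choice $\gamma=\bar\alpha$ gives $\lambda(K-N(\bar\alpha))=0$. Consequently $\bar\alpha$ minimizes $\Phi+\lambda N$ over all of $L^r(0,T;A)$.

Take $\gamma=a$ on an arbitrary measurable set and $\gamma=\bar\alpha$ elsewhere. This proves the inequality in (2.3) for each fixed $a$ and almost every $t$. A single null set serves for a countable dense subset of $A$. Whenever $P_t,Q_t\in L^2$, the function $h(t,\cdot)$ is continuous by dominated convergence. Hence (2.3) holds for all $a\in A$.

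Finally, $N(\bar\alpha)<K$ forces $\lambda=0$. If $T\sup_A|a|^r\le K$, then $V$ is constant on $[K,\infty)$, and again $\lambda=0$. ∎

## 5 Examples

In both examples $T=K=1$, $r=6$, $q=k=m=1$, $X_0=0$ and $\pi\equiv-1$. The coefficients do not depend on the law, and all the assumptions of [HV] hold.

**Example 5.1 (the multiplier is needed).** Let $d=1$, $A=[-2,2]$, $b=a$, $\sigma=1$, $f=0$ and $g=-x$. Then $J(\alpha)=-\int_0^1\alpha_t\,dt$. By Hölder's inequality, the unique optimal control is $\bar\alpha\equiv1$.

The adjoint process is $(P,Q)=(-1,0)$, so $h(t,a)=-a$. Thus (2.4) fails at every $t$ for $a=2$, while (2.3) holds with $\lambda=1/6$. The last step of the proof in [HV] replaces $\bar\alpha$ by a constant on a set of times, and the resulting control need not be admissible.

With the same data and $A=(-1,1)$, the infimum $-1$ is not attained. So closedness cannot be dropped from Theorem 2.1.

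**Example 5.2 (controlled diffusion).** Let $d=2$, $A=[-1,1]$, $b=(a,0)^\dagger$, $\sigma=(0,a)^\dagger$, $f=x_1^2$ and $g=-x_2^2$. By Itô's isometry,

$$
J(\alpha)=\int_0^1\Big(\int_0^t\alpha_s\,ds\Big)^2dt-\int_0^1\alpha_t^2\,dt\ge-1 .
$$

The controls $\alpha^n_t=(-1)^{\lfloor nt\rfloor}$ have cost at most $n^{-2}-1$. A control of cost $-1$ would satisfy both $\alpha=0$ and $|\alpha|=1$ almost everywhere. Hence there is no minimizer.

The existence proof in [HV] passes to the weak limit in $\sigma\sigma^\dagger$, which Assumption 2.3 does not permit. If one adds weak continuity of $\sigma\sigma^\dagger$ to that assumption, the proof of Lemma 4.1 makes both $\sigma$ and $|\sigma|^2$ affine in $a$. Then $\sigma$ is independent of $a$ for $\mu\in\mathcal P_2^{\mathcal C}$, which is the case treated in Theorem 2.1.
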